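# Optimal integrability for pointwise convergence of the Furstenberg–Weiss averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how close to $L^1$ the function $f$ may be in the pointwise ergodic theorem for
$$\frac1N\sum_{n=1}^N f(T^nx)\,g(T^{n^2}x).$$
The answer involves the maximal order of the divisor function, $K(t)=2^{\log t/\log\log t}$. For $2\le q<\infty$, these averages converge almost everywhere for all $g\in L^q$ and all $f$ with $\int|f|K(|f|)^a<\infty$ if and only if $a>1/q$. For exponentially integrable $g$, the exact class for $f$ is $L\log L/\log\log L$. For every polynomial of degree at least two in place of $n^2$, and every finite $q$, convergence fails on $L^1\times L^q$. This settles the $L^1$ endpoint for the linear iterate in the theorem of Krause, Mirek and Tao (Ann. of Math., 2022).

## 1. Introduction

### 1.1. Motivation and statement of the main results

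Once an ergodic average is known to converge almost everywhere for bounded functions, one can ask for the weakest integrability under which it still converges. We study this question for the bilinear averages
$$A_N(f,g)(x):=\frac1N\sum_{n=1}^N f(T^nx)\,g(T^{P(n)}x),\qquad x\in X, \tag{1.1}$$
where $P\in\mathbb Z[n]$ has degree at least two. Throughout, a *system* $(X,\mu,T)$ is a probability space with an invertible measure-preserving map.

#### 1.1.1. Averages of one function

Birkhoff's theorem holds on $L^1$. Bourgain [B1] proved its polynomial analogue on $L^p$ for $p>1$. At $p=1$ this fails for the squares, by Buczolich and Mauldin [BM], and for higher powers, by LaVictoire [LaV].

#### 1.1.2. Averages of two functions

For two linear iterates, Bourgain [B3] proved convergence for bounded functions, and Lacey [La] extended it to $L^p\times L^q$ with $p,q>1$ and $1/p+1/q<3/2$. The recent preprint [Pre] reaches all $p,q>1$ and a logarithmic endpoint. Assani and Buczolich [AB] showed divergence on $L^1\times L^1$.

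The averages (1.1) with $P(n)=n^2$ were introduced by Furstenberg and Weiss [FW]. Krause, Mirek and Tao [KMT] proved that (1.1) converges almost everywhere for $f\in L^p$ and $g\in L^q$ when $1<p,q<\infty$ and $1/p+1/q\le1$. They also obtained a small range beyond this line. Kosz, Mirek, Peluse, Wan and Wright [KMPWW] extended the theorem to commuting transformations and any number of polynomials of distinct degrees.

#### 1.1.3. Statement of the main results

The endpoint exponents are among the open questions in [KMT]. For $P(n)=n^2$, the endpoint $g\in L^1$ fails by [BM], on taking $f=1$. The other endpoint has no such linear obstruction, since $f$ is sampled along all the integers. In fact (1.1) converges for $f\in L^1$ and $g\in L^\infty$, by [KMT] and the maximal ergodic theorem.

**Question 1.** Let $q<\infty$. Do the averages (1.1) converge almost everywhere for all $f\in L^1$ and $g\in L^q$? If not, how much integrability does $f$ need?

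Define the nondecreasing function
$$K(t):=2^{\log t/\log\log t}\quad(t\ge e^e),\qquad K(t):=K(e^e)\quad(0\le t<e^e).$$

**Theorem 1.1 (Main result).** *Let $P\in\mathbb Z[n]$ have degree two.*

(i) *(Lebesgue spaces) Let $2\le q<\infty$ and $a\ge0$. The averages $A_N(f,g)$ converge a.e., in every system and for all $f,g$ with*
$$\int_X|f|K(|f|)^a\,d\mu<\infty,\qquad g\in L^q(X),$$
*if and only if $a>1/q$.*

(ii) *(Exponential classes) Let $\gamma>0$ and let $\Psi:[0,\infty)\to[1,\infty)$ be nondecreasing. The averages $A_N(f,g)$ converge a.e., in every system and for all $f,g$ with*
$$\int_X|f|\Psi(|f|)\,d\mu<\infty,\qquad \int_Xe^{|g|^\gamma}d\mu<\infty,$$
*if and only if $\liminf_{t\to\infty}\Psi(t)\,(\log\log t/\log t)^{1/\gamma}>0$.*

Divergence occurs in every degree.

**Theorem 1.2.** *Let $P\in\mathbb Z[n]$ have degree $d\ge2$. Put $c_2=1$, and $c_d=1/(2d)$ for $d\ge3$. For every $1\le q<\infty$ and every non-atomic ergodic system, there are $f,g\ge0$ such that*
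$$\int_X fK(f)^{c_d/q}d\mu<\infty,\qquad g\in L^q(X),\qquad \limsup_{N\to\infty}A_N(f,g)=\infty\ \text{ a.e.}$$

Some comments on these statements follow.

1. Theorem 1.2 answers the first part of Question 1 negatively for every $P$. It also excludes $f\in L(\log L)^B$ for every $B$. Theorem 1.1(i) answers the second part for quadratic $P$ and $q\ge2$.
2. The class in (i) contains every $L^p$ with $p>1$. For quadratic $P$ we therefore obtain convergence on $L^p\times L^2$ for all $p>1$, which already goes beyond the range in [KMT].
3. For $\gamma=1$, part (ii) gives the exact class $L\log L/\log\log L$. This is strictly larger than the dual class $L\log L$.
4. We do not prove convergence near $L^1$ when $q<2$ or $\deg P\ge3$. In those cases we have only Theorem 1.2.

### 1.2. Reduction to a restricted maximal inequality

Let $\mathbb D=\{1,2,4,\dots\}$ and $J_N=(N/2,N]\cap\mathbb Z$. Writing $\mathbb E$ for an average over a finite set, put
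$$\tilde A_N(f,g)(x):=\mathbb E_{n\in J_N}f(T^nx)g(T^{P(n)}x).$$
For $f,g\ge0$ we have $A^*(f,g):=\sup_NA_N(f,g)\le2\sup_{N\in\mathbb D}\tilde A_N(f,g)$.

**Theorem 1.3.** *Let $\deg P=2$ and $0<\varepsilon<1$. There is $\alpha_0=\alpha_0(P,\varepsilon)>0$ such that the following holds in every system. If $0<\alpha\le\alpha_0$, $\mu(\Omega)\le\alpha$, $g\ge0$ and $\|g\|_2\le1$, then*
$$\mu\Big\{\sup_{N\in\mathbb D}\tilde A_N(1_\Omega,g)>\alpha K(1/\alpha)^{1/2+\varepsilon}\Big\}\le\exp\big(-\sqrt{\log(1/\alpha)}\big).$$

*Proof of sufficiency in Theorem 1.1 (accepting Theorem 1.3).* We may assume $f,g\ge0$. Put $K_j=K(2^j)$. In case (i), let $\Psi=K^a$ and $t_j=\Psi(2^j)$. In case (ii), we may assume $\Psi=(\log K)^{1/\gamma}$, and we let $t_j=8^{1/\gamma}\Psi(2^j)$.

Set $g_j=g1_{\{g>t_j\}}$. Then $\|g_j\|_2=O(K_j^{a-aq/2})$ in case (i), and $\|g_j\|_2=O(K_j^{-2})$ in case (ii). Thus, for some $\varepsilon\in(0,1)$,
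$$\|g_j\|_2=O\big(\Psi(2^j)K_j^{-1/2-3\varepsilon}\big).$$
Let $\Omega_j=\{2^j<f\le2^{j+1}\}$ and $\alpha_j=2^{-j}/\Psi(2^j)$. For large $j$ we have $\mu(\Omega_j)\le\alpha_j$, and $K(1/\alpha_j)=K_j^{1+o(1)}$. By Theorem 1.3 and the Borel–Cantelli lemma, for a.e. $x$ and all sufficiently large $j$,
$$2^{j+1}A^*(1_{\Omega_j},g_j)(x)\le K_j^{-\varepsilon}.$$
These bounds are summable. If $M$ denotes the ergodic maximal operator, then
$$A^*(f1_{\{f>2^J\}},g)\le\sum_{j\ge J}2^{j+1}A^*(1_{\Omega_j},g_j)+C\,M\big(f\Psi(f)1_{\{f>2^J\}}\big).$$
The last term decreases to zero a.e. as $J\to\infty$, by the weak type $(1,1)$ inequality. Hence the left side tends to zero a.e. For each fixed $J$, the averages $A_N(f1_{\{f\le2^J\}},g)$ converge a.e. by the $L^2\times L^2$ case of [KMT]. The claim follows. $\square$

### 1.3. Overview of the proof

A quadratic polynomial takes about half of the values modulo each large prime. Modulo a product $Q$ of many small primes, its values therefore have density about $1/K(Q)$. This sparseness, which also underlies [BM], gives the counterexamples. It shows that the exponent $1/2$ in Theorem 1.3 cannot be lowered.

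The proof of Theorem 1.3 must therefore spend the factor $K(1/\alpha)^{1/2}$ only once. Every other step may lose at most $K(1/\alpha)^{o(1)}$. There are three steps.

1. **Minor arcs.** We put the bilinear Weyl inequality in maximal form. The set of rational frequencies is arbitrary, and the loss is a power of the logarithm of its largest denominator. We follow [KMT, KMPWW] in returning to a fixed short scale, and we use Bourgain's entropy argument [B1].
2. **Major arcs.** We need projections that are almost bounded on $L^1$, with denominators up to $Q=\alpha^{-O(1)}$. The bound for canonical fractions in [KMPWW] exceeds every power of $K(Q)$. We instead enlarge the major arcs as Ionescu and Wainger do [IW], grouping together all primes up to $\exp\sqrt{\log(1/\alpha)}$. Tao's explicit constants [T] then give an affordable loss.
3. **Summation over scales.** The remaining terms are positive averages. We sum them by a vector-valued $L^1\times L^2$ estimate whose constant is $K(1/\alpha)^{1/2+o(1)}$. It is an endpoint counterpart of the $\ell^p$-improving estimates of [HKLMY], and it uses truncated divisor functions as in [B2].

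### 1.4. Organization

Section 2 collects the known results we use. Section 3 treats the minor arcs. Section 4 reduces Theorem 1.3 to two propositions, proved in Sections 5 and 6. Section 7 proves Theorem 1.2 and necessity in Theorem 1.1. Appendix A contains a divisor estimate.

## 2. Notation and preliminaries

### 2.1. Basic notation

In Sections 2–6, $P$ has degree two and implicit constants may depend on $P$. We write $e(t)=e^{2\pi it}$, $[N]=\{1,\dots,N\}$ and $\mathbb T=\mathbb R/\mathbb Z$. The set of rationals in $\mathbb T$ with denominator at most $Q$ is $\mathcal R_Q$. It has at most $Q^2$ points, which are $Q^{-2}$-separated.

Fix a smooth even $\eta:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to one on $[-1/2,1/2]$. Put $\eta_\delta(\beta)=\eta(\beta/\delta)$.

### 2.2. Maximal functions and multipliers

We use Calderón's principle [C] to pass inequalities from the shift on $\mathbb Z$ to $X$. Put $\mathcal A_\ell f=\mathbb E_{|h|\le\ell}\,f\circ T^h$ and $Mf=\sup_{\ell\ge0}\mathcal A_\ell|f|$. Then $\|Mf\|_\sigma\lesssim(\sigma-1)^{-1}\|f\|_\sigma$ for $1<\sigma\le2$. By Fefferman and Stein [FS],
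$$\mu\Big\{\sum_i(MF_i)^2>\rho^2\Big\}\lesssim\rho^{-1}\Big\|\Big(\sum_i|F_i|^2\Big)^{1/2}\Big\|_1. \tag{2.1}$$

A smooth symbol $\sum_hk(h)e(h\xi)$ on $\mathbb T$ acts by $f\mapsto\sum_hk(h)\,f\circ T^h$. For $\varphi\in C_c^\infty(-1/2,1/2)$ and $\theta\in\mathbb T$, let $f_\theta[\varphi]$ be the image of $f$ under the symbol $\varphi(\xi-\theta)$. For finite $\Sigma\subset\mathbb T$ put $f_\Sigma[\varphi]=\sum_{\theta\in\Sigma}f_\theta[\varphi]$.

For $0<\delta<1/4$ consider the sequence
$$u(h):=e(-\theta h)f_\theta[\eta_\delta](T^hx)=\sum_j\delta\hat\eta(\delta(j-h))e(-\theta j)f(T^jx). \tag{2.2}$$
The decay of $\hat\eta$ and its derivative gives, for $t\ge1$ and $|h|\le t/\delta$,
$$|u(h)|\lesssim t\,Mf(x),\qquad|u(h+1)-u(h)|\lesssim\delta t\,Mf(x). \tag{2.3}$$

For a sequence in a normed space, let
$$\|(u_N)\|_{V^r}=\sup_N\|u_N\|+\sup_{N_0<N_1<\cdots}\Big(\sum_i\|u_{N_{i+1}}-u_{N_i}\|^r\Big)^{1/r}.$$
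Bourgain's form of Lépingle's inequality [B1, Section 3], transferred to $\mathbb Z$ by [MSW, Proposition 2.1], gives
$$\big\|\,\|(f_\theta[\eta_{\delta/N}])_{N\in\mathbb D}\|_{V^r}\big\|_2\lesssim(r-2)^{-1}\|f\|_2,\qquad 2<r\le3. \tag{2.4}$$
The bound is uniform in $\delta$. It is also uniform in $\theta$, by modulation on $\mathbb Z$.

### 2.3. The bilinear Weyl inequality

**Theorem 2.1** ([KMPWW, Theorem 6.1]). *There is $c=c(P)\in(0,1)$ with the following property. Let $2\le Q\le N$ and $f,g\in\ell^2(\mathbb Z)$. Suppose that $\hat f$ vanishes within distance $Q/(2N)$ of $\mathcal R_Q$, or that $\hat g$ vanishes within distance $Q/(2N^2)$ of $\mathcal R_Q$. Then, for the shift on $\mathbb Z$,*
$$\|\tilde A_N(f,g)\|_{\ell^1}\lesssim Q^{-c}\|f\|_{\ell^2}\|g\|_{\ell^2}.$$

In [KMPWW] this is stated for the coordinate shifts on $\mathbb Z^2$. The form above follows by applying it to $f(x_1+x_2)1_{|x_2|\le R}$ and $g(x_1+x_2)1_{|x_1|\le R}$, and letting $R\to\infty$. Inequalities of this kind go back to [KMT] and rest on the work of Peluse and Prendiville [PP].

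### 2.4. The Ionescu–Wainger theorem with explicit constants

Put $\|\varphi\|_*=\sup_\beta(|\varphi(\beta)|+|\beta\varphi'(\beta)|)$.

**Theorem 2.2** ([T, Theorem 1.4]). *Let $k,s,W$ be positive integers, and let $S\subset[W]$ consist of pairwise coprime integers. Let $\Sigma$ be the set of rationals in $\mathbb T$ whose denominator divides a product of at most $k$ elements of $S$. If $\varphi$ is smooth and compactly supported in $|\beta|<(4sW^{2sk})^{-1}$, then for $\sigma=2s/(2s-1)$,*
$$\|f_\Sigma[\varphi]\|_\sigma\le Cs\,\big(Cs\log(2+k)\big)^k\|\varphi\|_*\|f\|_\sigma,$$
*where $C$ is absolute.*

Tao bounds the norm on $\ell^{2s}(\mathbb Z)$ in terms of the multiplier norm of $\varphi$ on $L^{2s}(\mathbb R)$. The latter is $O(s\|\varphi\|_*)$ by Mikhlin's theorem. Duality and transference then give the stated form.

## 3. Maximal form of the bilinear Weyl inequality

Let $Y$ be a power of two, large in terms of $P$, and let $\mathbb D_Y=\{N\in\mathbb D:N\ge Y^{100}\}$. Call $(\Sigma,Q)$ *$Y$-admissible* if $2\le Q\le Y$ and $\mathcal R_Q\subset\Sigma\subset\mathcal R_Y$. For $N\in\mathbb D_Y$ put
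$$B_N^{\Sigma,Q}(f,g):=\tilde A_N\big(f_\Sigma[\eta_{Q/N}],\,g_\Sigma[\eta_{Q/N^2}]\big).$$
Replacing $f$ and $g$ by their projections one at a time, Theorem 2.1 and transference give
$$\|\tilde A_N(f,g)-B_N^{\Sigma,Q}(f,g)\|_1\lesssim Q^{-c}\|f\|_2\|g\|_2. \tag{3.1}$$

**Theorem 3.1.** *If $(\Sigma,Q)$ is $Y$-admissible, then*
$$\Big\|\sup_{N\in\mathbb D_Y}\big|\tilde A_N(f,g)-B_N^{\Sigma,Q}(f,g)\big|\Big\|_1\lesssim Q^{-c}(\log Y)^4\|f\|_2\|g\|_2.$$

It suffices to compare two projections.

**Proposition 3.2.** *Let $(\Sigma,Q)$ and $(\Sigma',Q')$ be $Y$-admissible, with $\Sigma\subset\Sigma'$ and $Q\le Q'$. Put $\Delta_N=B_N^{\Sigma',Q'}-B_N^{\Sigma,Q}$. Then*
$$\Big\|\sup_{N\in\mathbb D_Y}|\Delta_N(f,g)|\Big\|_1\lesssim Q^{-c}(\log Y)^4\|f\|_2\|g\|_2.$$

*Proof of Theorem 3.1 (accepting Proposition 3.2).* Let $Q_j=Q^{2^j}$, $Y_j=Y^{2^j}$, $\Sigma_j=\Sigma\cup\mathcal R_{Q_j}$ and $B_N^j=B_N^{\Sigma_j,Q_j}$. For $Y_j^{100}\le N<Y_{j+1}^{100}$ write
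$$\tilde A_N-B_N^0=(\tilde A_N-B_N^j)+\sum_{i<j}(B_N^{i+1}-B_N^i).$$
This range contains $O(\log Y_j)$ dyadic scales, over which we sum (3.1). To the $i$th difference we apply Proposition 3.2 with $Y_{i+1}$. The resulting constant is
$$\lesssim\sum_{j\ge0}Q_j^{-c}(\log Y_j)^4\lesssim Q^{-c}(\log Y)^4.\qquad\square$$

### 3.1. Factorization on the major arcs

From now on $N\in\mathbb D_Y$. Let $m_N(\beta)=\mathbb E_{n\in J_N}e(\beta n)$ and $\tilde m_N(\beta)=\mathbb E_{n\in J_N}e(\beta P(n))$. Define
$$\varphi_N^\flat=\eta_{1/(Y^{10}N)},\qquad\psi_N^\flat=\eta_{1/(Y^{10}N^2)},\qquad\varphi_N^Q=\eta_{Q/N}\,m_N,\qquad\psi_N^Q=\eta_{Q/N^2}\,\tilde m_N.$$
We have $|m_N(\beta)-1|\lesssim N|\beta|$ and $|m_N(\beta)|\lesssim(N|\beta|)^{-1}$ for $|\beta|\le1/2$. For $|\beta|\le Y/N^2$, the same bounds hold for $\tilde m_N$ with $N^2$ in place of $N$, the second by the Kusmin–Landau inequality. Therefore, uniformly in $\beta$ and for $Q\le Q'\le Y$,
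$$\sum_N|\varphi_N^Q-\varphi_N^\flat|^2\lesssim\log Y,\qquad\sum_N|\varphi_N^{Q'}-\varphi_N^Q|^2\lesssim Q^{-2}, \tag{3.2}$$
and likewise for $\psi$.

For $\theta,\theta'\in\mathcal R_Y$, the sequence $e(\theta n+\theta'P(n))$ has period at most $Y^2$. Denote its mean by $\mathfrak g(\theta,\theta')$, so that
$$\mathbb E_{n\in J_{Y^{10}}}e(\theta n+\theta'P(n))=\mathfrak g(\theta,\theta')+O(Y^{-8}). \tag{3.3}$$
For $u,v\in\ell^2(\mathcal R_Y)$ put
$$\mathfrak B_\Sigma(u,v)=\sum_{\theta,\theta'\in\Sigma}\mathfrak g(\theta,\theta')u_\theta v_{\theta'},\qquad\mathfrak B=\mathfrak B_{\mathcal R_Y}.$$
Write $f[\varphi]$ for the vector $(f_\theta[\varphi])_{\theta\in\mathcal R_Y}$.

**Lemma 3.3.** *Let $(\Sigma,Q)$ be $Y$-admissible, $\varphi\in\{\varphi_N^\flat,\varphi_N^Q\}$ and $\psi\in\{\psi_N^\flat,\psi_N^Q\}$.*

(a) *For $|h|\le Y^{40}$ we have*
$$|f_\theta[\varphi]|\lesssim Y\,Mf,\qquad f_\theta[\varphi]\circ T^h=e(\theta h)f_\theta[\varphi]+O(Y^{-50}Mf),$$
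*and the same holds for $g_\theta[\psi]$.*

(b) *We have $\mathfrak B_\Sigma(f[\varphi],g[\psi])=\tilde A_{Y^{10}}(f_\Sigma[\varphi],g_\Sigma[\psi])+O(Y^{-1}Mf\,Mg)$.*

(c) *With $f_N^\sharp=f_\Sigma[\eta_{Q/N}-\varphi_N^\flat]$ and $g_N^\sharp=g_\Sigma[\eta_{Q/N^2}-\psi_N^\flat]$,*
$$\begin{aligned}B_N^{\Sigma,Q}(f,g)={}&\tilde A_N(f_N^\sharp,g_N^\sharp)+\mathfrak B_\Sigma(f[\varphi_N^\flat],g[\psi_N^Q])+\mathfrak B_\Sigma(f[\varphi_N^Q],g[\psi_N^\flat])\\&-\mathfrak B_\Sigma(f[\varphi_N^\flat],g[\psi_N^\flat])+O(Y^{-1}Mf\,Mg).\end{aligned}$$

*Proof.* (a) With $u$ as in (2.2) and $\delta=Q/N$,
$$f_\theta[\varphi_N^Q](T^hx)=e(\theta h)\,\mathbb E_{n\in J_N}u(h+n). \tag{3.4}$$
Apply (2.3) with $t=O(Y)$, noting that $Y^{40}\cdot Y^2/N\le Y^{-58}$. For $\psi_N^Q$, replace $n$ by $P(n)$ and $\delta$ by $Q/N^2$. For $\varphi_N^\flat$ and $\psi_N^\flat$, (2.3) applies directly.

(b) By (a) and (3.3), each of the at most $Y^4$ pairs $(\theta,\theta')$ contributes an error $O(Y^{-6}Mf\,Mg)$.

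(c) By bilinearity, $B_N^{\Sigma,Q}(f,g)-\tilde A_N(f_N^\sharp,g_N^\sharp)$ equals
$$\tilde A_N(f_\Sigma[\varphi_N^\flat],g_\Sigma[\eta_{Q/N^2}])+\tilde A_N(f_\Sigma[\eta_{Q/N}],g_\Sigma[\psi_N^\flat])-\tilde A_N(f_\Sigma[\varphi_N^\flat],g_\Sigma[\psi_N^\flat]).$$
In each term, a pair $(\theta,\theta')$ contributes
$$\mathbb E_{n\in J_N}e(\theta n+\theta'P(n))\,u(n)v(P(n)),$$
where $u,v$ are the sequences (2.2) for $f,g$. We omit the factor $Mf\,Mg$ from the following errors.

By (2.3), the sequence $u(n)v(P(n))$ is $O(Y^2)$ and has increments $O(Y^3/N)$. Splitting $J_N$ into periods replaces the exponential by $\mathfrak g(\theta,\theta')$, with error $O(Y^5/N)$. If $u$ comes from $\varphi_N^\flat$, then (2.3) lets us replace $u(n)$ by $u(0)$, with error $O(Y^{-9})$. The same holds for $v(P(n))$ if $v$ comes from $\psi_N^\flat$. Any remaining average is identified by (3.4) or its analogue for $\psi_N^Q$. Summing over the pairs proves (c). $\square$

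### 3.2. A bilinear multifrequency estimate

Put $(\tau_hu)_\theta=e(\theta h)u_\theta$ and $r=2+1/\log Y$.

**Lemma 3.4.** *For sequences $(u_N)$ and $(v_N)$ in $\ell^2(\mathcal R_Y)$,*
$$\mathbb E_{h\in[Y^{40}]}\sup_N|\mathfrak B(\tau_hu_N,\tau_hv_N)|\lesssim\kappa\,(\log Y)^2\|(u_N)\|_{V^r}\|(v_N)\|_{V^r}$$
*with $\kappa=1$. If $2\le Q\le Y$ and all $u_N$, or all $v_N$, vanish on $\mathcal R_Q$, then one may take $\kappa=Q^{-c}$.*

*Proof.* We first prove, for single vectors,
$$\mathbb E_{h\in[Y^{40}]}|\mathfrak B(\tau_hu,\tau_hv)|\lesssim\kappa\|u\|\|v\|. \tag{3.5}$$
Take a Schwartz function $\chi$ with $\chi\ge1$ on $[0,1]$ and $\hat\chi$ supported in $[-1,1]$. Put $\check u(n)=\chi(n/Y^{40})\sum_\theta u_\theta e(\theta n)$, and define $\check v$ similarly. The summands have disjoint Fourier supports, so $\|\check u\|_{\ell^2}\lesssim Y^{20}\|u\|$. By (3.3) and $\|u\|_{\ell^1}\le Y\|u\|$,
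$$\tilde A_{Y^{10}}(\check u,\check v)(h)=\chi(h/Y^{40})^2\,\mathfrak B(\tau_hu,\tau_hv)+O(Y^{-6}\|u\|\|v\|).$$
The Cauchy–Schwarz inequality now gives (3.5) with $\kappa=1$. If $u$ vanishes on $\mathcal R_Q$, the Fourier support of $\check u$ has distance at least $Y^{-2}/2$ from $\mathcal R_Q$. Theorem 2.1 at scale $Y^{10}$ then gives $\kappa=Q^{-c}$. The same argument applies to $v$.

Now normalize both variation norms to one, and let $I=3\log_2Y$. For $0\le i\le I$, choose a maximal $2^{-i}$-separated subset of $\{u_N\}$. It has at most $1+2^{ri}$ points. For $i\ge1$, assign to each of them a parent at level $i-1$ within distance $2^{1-i}$.

Let $\mathcal U_0$ be the set at level zero. For $i\ge1$, let $\mathcal U_i$ consist of the differences between points at level $i$ and their parents. Then
$$\sum_{u\in\mathcal U_i}\|u\|^2\lesssim2^{(r-2)i}\lesssim1,$$
and each $u_N$ lies within $Y^{-3}$ of $\mathcal U_0+\dots+\mathcal U_I$. Define $\mathcal V_j$ in the same way. Since $|\mathfrak B(u,v)|\le Y^2\|u\|\|v\|$,
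$$\sup_N|\mathfrak B(\tau_hu_N,\tau_hv_N)|\lesssim Y^{-1}+\sum_{i,j\le I}\Big(\sum_{u\in\mathcal U_i,\,v\in\mathcal V_j}|\mathfrak B(\tau_hu,\tau_hv)|^2\Big)^{1/2}.$$
By Khintchine's inequality in two variables, each square root is bounded by a constant times the expectation of $|\mathfrak B(\tau_h\sum\pm u,\tau_h\sum\pm v)|$ over independent signs. By (3.5), its average in $h$ is $O(\kappa)$. Summing in $i,j$ completes the proof. $\square$

### 3.3. Proof of Proposition 3.2

Normalize $\|f\|_2=\|g\|_2=1$, and apply Lemma 3.3(c) to both pairs. Put
$$f_N^\natural=f_{\mathcal R_Y}[\eta_{2Y/N}-\varphi_N^\flat],\qquad g_N^\natural=g_{\mathcal R_Y}[\eta_{2Y/N^2}-\psi_N^\flat].$$
The difference of the two terms $\tilde A_N(f_N^\sharp,g_N^\sharp)$ is exactly $\Delta_N(f_N^\natural,g_N^\natural)$. Each frequency lies in the supports of $O(\log Y)$ of these symbols. Thus (3.1) and the spectral theorem give
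$$\sum_N\|\Delta_N(f_N^\natural,g_N^\natural)\|_1\lesssim Q^{-c}\sum_N\|f_N^\natural\|_2\|g_N^\natural\|_2\lesssim Q^{-c}\log Y.$$

For the remaining terms we use the bounds
$$\big\|\,\|(f[\varphi_N^\flat])\|_{V^r}\big\|_2+\big\|\,\|(f[\varphi_N^{Q'}])\|_{V^r}\big\|_2\lesssim\log Y,\qquad\big\|\,\|(f[\varphi_N^{Q'}-\varphi_N^Q])\|_{V^r}\big\|_2\lesssim Q^{-1}, \tag{3.6}$$
and their analogues for $g,\psi$. To prove them, note that the $V^r$ norm of a vector sequence is at most a constant times the $\ell^2$ sum of the $V^r$ norms of its coordinates, since $r\ge2$. The bound for $\varphi_N^\flat$ follows by applying (2.4) to the mutually orthogonal functions $f_\theta[\eta_{Y^{-3}}]$. The other bounds follow from (3.2), the spectral theorem, and $\|(u_N)\|_{V^r}\lesssim(\sum_N\|u_N\|^2)^{1/2}$.

Let $u_N(x)$ and $v_N(x)$ be any of the vectors in (3.6), for $f$ and $g$ respectively, restricted to fixed subsets of $\mathcal R_Y$. Replace $x$ by $T^hx$ in the integral and average over $h\in[Y^{40}]$. Lemmas 3.3(a) and 3.4 give
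$$\Big\|\sup_N|\mathfrak B(u_N,v_N)|\Big\|_1\lesssim Y^{-1}+\kappa(\log Y)^2\big\|\,\|(u_N)\|_{V^r}\big\|_2\big\|\,\|(v_N)\|_{V^r}\big\|_2. \tag{3.7}$$

Apart from an error of $L^1$ norm $O(Y^{-1})$, two kinds of terms remain in $\Delta_N$. Three terms have the form
$$\mathfrak B_{\Sigma'}(u,v)-\mathfrak B_\Sigma(u,v)=\mathfrak B(u1_{\Sigma'\setminus\Sigma},v1_{\Sigma'})+\mathfrak B(u1_\Sigma,v1_{\Sigma'\setminus\Sigma}).$$
Here $\kappa=Q^{-c}$, so (3.6) and (3.7) give $O(Q^{-c}(\log Y)^4)$. The other two terms are
$$\mathfrak B_\Sigma(f[\varphi_N^\flat],g[\psi_N^{Q'}-\psi_N^Q])\quad\text{and}\quad\mathfrak B_\Sigma(f[\varphi_N^{Q'}-\varphi_N^Q],g[\psi_N^\flat]).$$
With $\kappa=1$, they contribute $O(Q^{-1}(\log Y)^3)$. $\square$

## 4. Proof of Theorem 1.3: reduction to two propositions

### 4.1. Choice of the major arcs

Let $\alpha$ be small, and put
$$L=\log(1/\alpha),\qquad Q=\lceil\alpha^{-1/c}\rceil,\qquad w=e^{\sqrt L},\qquad s=\lceil\sqrt L\,\rceil,\qquad k=1+\Big\lfloor\frac{\log Q}{\log w}\Big\rfloor.$$
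For a prime $p\le Q$, let $p^*$ be its largest power not exceeding $Q$. Set
$$W=\prod_{p\le w}p^*,\qquad S=\{W\}\cup\{p^*:w<p\le Q\}.$$
Then $Q\le W\le Q^w$. Let $\Sigma$ be as in Theorem 2.2, and let $Y$ be the least power of two exceeding $4sW^{2sk}$.

An integer in $[Q]$ has at most $k-1$ prime factors larger than $w$. Hence $(\Sigma,Q)$ is $Y$-admissible.

We write $u\lessapprox v$ for $u\le\exp(O(\sqrt L\log L))\,v$. Since $k\lesssim\sqrt L$, we have $\log Y\lesssim L^2w\lessapprox1$. The constant in Theorem 2.2 is also $\lessapprox1$.

With the notation of Section 3, define
$$f^*=\sup_{N\in\mathbb D_Y}\big(|f_\Sigma[\varphi_N^\flat]|+|f_\Sigma[\varphi_N^Q]|\big),\qquad g^*=\sup_{N\in\mathbb D_Y}\big(|g_\Sigma[\psi_N^\flat]|+|g_\Sigma[\psi_N^Q]|\big).$$

**Proposition 4.1 (Projections near $L^1$).** *For $\sigma\in\{2s/(2s-1),\,2\}$,*
$$\|f^*\|_\sigma+\Big\|\Big(\sum_{N\in\mathbb D_Y}|f_N^\sharp|^2\Big)^{1/2}\Big\|_\sigma\lessapprox\|f\|_\sigma.$$
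*The same bound holds for $g^*$ and $g_N^\sharp$ with $\sigma=2$.*

**Proposition 4.2 (Summation over scales).** *Let $0<\varepsilon<1$ and let $U$ be an integer, large in terms of $\varepsilon$. Let $F_N,G_N\ge0$ be functions in $L^2(X)$, indexed by $N\in\mathbb D$ with $N\ge U$. For $\rho>0$ put $E=\{\sum_N(MF_N)^2\le\rho^2\}$. Then*
$$\int_E\sum_N\tilde A_N(F_N,G_N)\,d\mu\lesssim K(U)^{1/2+\varepsilon}\Big(\rho^2+\frac1U\sum_N\|F_N\|_2^2\Big)^{1/2}\Big(\sum_N\|G_N\|_2^2\Big)^{1/2}.$$

### 4.2. Proof of Theorem 1.3 (accepting Propositions 4.1 and 4.2)

Let $f=1_\Omega$, $H=\exp(L^{2/3})$ and $U=\lceil(H\alpha)^{-1}\rceil$, so that $U\le1/\alpha\le Y$. All averages $\tilde A_N(f,g)$ with $N<U$ vanish outside $\bigcup_{n\in[U]}T^{-n}\Omega$. This set has measure at most $2/H$.

For $N\in\mathbb D_Y$, Theorem 3.1 and Lemma 3.3(b),(c) give
$$\tilde A_N(f,g)\le\tilde A_N(|f_N^\sharp|,|g_N^\sharp|)+3\tilde A_{Y^{10}}(f^*,g^*)+Z,$$
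where $Z\ge0$ is independent of $N$ and $\|Z\|_1\lesssim Q^{-c}(\log Y)^4\lessapprox\alpha$. For dyadic $N\ge U$ define
$$(F_N,G_N)=\begin{cases}(f,g),&N<Y^{100},\ N\ne Y^{10},\\(f+3f^*,\,g+g^*),&N=Y^{10},\\(|f_N^\sharp|,|g_N^\sharp|),&N\ge Y^{100}.\end{cases}$$
Then
$$\sup_{N\ge U}\tilde A_N(f,g)\le\sum_N\tilde A_N(F_N,G_N)+Z.$$

There are $\lessapprox1$ scales below $Y^{100}$, and $\|f\|_{2s/(2s-1)}\le\alpha e^{\sqrt L}$. Since $\mu(X)=1$, Proposition 4.1 yields
$$\Big\|\Big(\sum_NF_N^2\Big)^{1/2}\Big\|_1\lessapprox\alpha,\qquad\sum_N\|F_N\|_2^2\lessapprox\alpha,\qquad\sum_N\|G_N\|_2^2\lessapprox1.$$
Take $\rho=H\alpha$. By (2.1), $\mu(X\setminus E)\lessapprox H^{-1}$. Proposition 4.2, with $\varepsilon/2$ in place of $\varepsilon$, gives
$$\int_E\sup_{N\ge U}\tilde A_N(f,g)\,d\mu\lessapprox H\alpha K(1/\alpha)^{1/2+\varepsilon/2}.$$
By Chebyshev's inequality, the set in Theorem 1.3 has measure
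$$\lessapprox H^{-1}+HK(1/\alpha)^{-\varepsilon/2}.$$
As $K(1/\alpha)=2^{L/\log L}$, this is at most $e^{-\sqrt L}$ for large $L$. $\square$

## 5. Major arc projections near $L^1$

*Proof of Proposition 4.1.* Suppose that symbols $\varphi_i$ are supported in $|\beta|\le Y^{-2}$, and that $\|\sum_i\pm\varphi_i\|_*\lessapprox1$ for all finite signed sums. Then Khintchine's inequality gives
$$\Big\|\Big(\sum_i|f_\Sigma[\varphi_i]|^2\Big)^{1/2}\Big\|_\sigma\lessapprox\|f\|_\sigma. \tag{5.1}$$
Here we use Theorem 2.2 for $\sigma=2s/(2s-1)$ and the spectral theorem for $\sigma=2$.

**Step 1: square functions.** Summation by parts shows that $|\beta m_N'(\beta)|\lesssim\min(1,N|\beta|)$ for $|\beta|\le1/2$. Let $\varphi_N$ be either $\eta_{Q/N}-\varphi_N^\flat$ or $\varphi_N^Q-\varphi_N^\flat$. The quantity $|\varphi_N(\beta)|+|\beta\varphi_N'(\beta)|$ is always $O(1)$. It is $O(N|\beta|)$ when $N|\beta|\le Y^{-10}/2$, and zero when $N|\beta|>Q$. Its sum over $N$ is therefore $O(\log Y)$.

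Thus (5.1) applies to both families. This bounds the square function of $f_N^\sharp$, and it reduces the bound for $f^*$ to one for $\sup_N|f_\Sigma[\varphi_N^\flat]|$.

**Step 2: small scales.** Let $D=\operatorname{lcm}(1,\dots,Q)$. Then $\log D\lesssim Q$ and $\Sigma\subset D^{-1}\mathbb Z/\mathbb Z$. Let $N_1$ be the least element of $\mathbb D_Y$ with $N_1\ge D$. There are $O(Q)$ elements of $\mathbb D_Y$ up to $N_1$.

Enumerate these scales and split each initial segment into dyadic blocks, as in the Rademacher–Menshov inequality. The supremum over $N\le N_1$ is then bounded by its first term plus $O(\log Q)$ square functions of increments over disjoint blocks. A signed sum of such increments has symbol
$$\sum_N\epsilon_N(\varphi_N^\flat-\varphi_{2N}^\flat),\qquad|\epsilon_N|\le1,$$
whose $\|\cdot\|_*$ norm is $O(1)$. So (5.1) bounds this part.

**Step 3: large scales.** Let $N>N_1$ and $\delta=1/(Y^{10}N)$. The function $f_\Sigma[\varphi_N^\flat]$ is obtained from $f_\Sigma[\varphi_{N_1}^\flat]$ by applying the symbol
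$$\sum_{b\bmod D}\eta_\delta(\xi-b/D).$$
Its kernel is $D\delta\,\hat\eta(\delta h)1_{D\mid h}$, and $D\delta\le1$. Hence the supremum over $N>N_1$ is dominated by the ergodic maximal function of $f_\Sigma[\varphi_{N_1}^\flat]$ for the map $T^D$. That maximal operator has norm $O(s)$ on $L^\sigma$, which completes the bound for $f^*$.

For $g$ only $L^2$ is needed. Step 1 follows from the supports of the symbols, (3.2) and the spectral theorem. Steps 2 and 3 hold with $\psi_N^\flat$ in place of $\varphi_N^\flat$. $\square$

## 6. Summation over scales and the divisor function

Let $d_U(h)$ be the number of positive divisors of $h$ that are at most $U$. The following lemma is proved in Appendix A.

**Lemma 6.1.** *Let $0<\varepsilon<1$ and let $U$ be large in terms of $\varepsilon$. Then, for every $R\ge1$,*
$$\sum_{1\le h\le R}d_U(h)\,1_{\{d_U(h)>K(U)^{1+\varepsilon}\}}\le R/U.$$

### 6.1. An estimate at a single scale

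Let $\lambda$ be the leading coefficient of $P$, and put
$$S_NF=\mathbb E_{n\in J_N}F\circ T^{n-P(n)},\qquad\ell_N=2|\lambda|UN.$$
Then $\int_X\tilde A_N(F,G)\,d\mu=\langle S_NF,G\rangle$ for $F,G\ge0$.

**Lemma 6.2.** *For $U$ as in Lemma 6.1, dyadic $N\ge U$, and $F\ge0$,*
$$\|S_NF\|_2^2\lesssim(\log U)\big(K(U)^{1+\varepsilon}\langle F,\mathcal A_{\ell_N}F\rangle+U^{-1}\|F\|_2^2\big).$$

*Proof.* Let $\mathfrak s_N$ be the symbol of $S_N$. Van der Corput's inequality gives
$$|\mathfrak s_N(\xi)|^2\lesssim\frac1U+\frac1U\sum_{u\in[U]}\min\Big(1,\frac1{N\|2\lambda u\xi\|_{\mathbb T}}\Big).$$
For every $\theta\in\mathbb T$,
$$\min\Big(1,\frac1{N\|\theta\|_{\mathbb T}}\Big)\lesssim\frac1U+\sum_{\substack{R\in\mathbb D\\N/U\le R\le N}}\frac RN\big|\mathbb E_{v\in[R]}e(v\theta)\big|^2.$$
Indeed, if $\|\theta\|_{\mathbb T}\le1/(2N)$, use the term $R=N$. If $\|\theta\|_{\mathbb T}>U/(4N)$, use $1/U$. In the remaining case, use the dyadic $R$ with $1/4<R\|\theta\|_{\mathbb T}\le1/2$.

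Each of the $O(\log U)$ summands is a trigonometric polynomial of degree at most $N$, with coefficients in $[0,1/N]$. Since $F\ge0$, the spectral theorem yields
$$\|S_NF\|_2^2\lesssim\frac{\|F\|_2^2}U+\frac{\log U}{UN}\sum_{u\in[U]}\sum_{|v|\le N}\langle F,F\circ T^{2\lambda uv}\rangle.$$
The terms with $v=0$ contribute $N^{-1}(\log U)\|F\|_2^2$. The others contribute at most
$$\frac{\log U}{UN}\sum_{1\le|h|\le UN}d_U(h)\langle F,F\circ T^{2\lambda h}\rangle.$$
The part with $d_U(h)\le K(U)^{1+\varepsilon}$ gives the first term in the lemma. For the rest, bound each inner product by $\|F\|_2^2$ and apply Lemma 6.1. $\square$

### 6.2. Proof of Proposition 4.2

Let $E_N=\bigcup_{n\in[N]}T^nE$. Then
$$\int_E\tilde A_N(F_N,G_N)\,d\mu\le\langle S_N(F_N1_{E_N}),G_N\rangle.$$
We apply the Cauchy–Schwarz inequality and Lemma 6.2, using $\log U\le K(U)^\varepsilon$. It remains to show that
$$\sum_N\int_{E_N}F_N\,\mathcal A_{\ell_N}F_N\,d\mu\lesssim\rho^2. \tag{6.1}$$

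Put
$$b_N=\mathcal A_{2\ell_N}F_N,\qquad E_N'=\Big\{\sum_{N'\ge N}b_{N'}^2\le4\rho^2\Big\}.$$
Let $z\in E_N$ and $|h|\le\ell_N$. Then $\mathcal A_{\ell_N}F_N(z)\le2b_N(T^hz)$. Also $T^hz=T^jx$ for some $x\in E$ and $|j|\le2\ell_N$. Consequently $b_{N'}(T^hz)\le2MF_{N'}(x)$ for every $N'\ge N$, so $T^hz\in E_N'$.

Averaging over $h$ and using the symmetry of $\mathcal A_{\ell_N}$, we obtain
$$\int_{E_N}F_N\,\mathcal A_{\ell_N}F_N\,d\mu\le2\big\langle F_N,\mathcal A_{\ell_N}(b_N1_{E_N'})\big\rangle\le4\int_{E_N'}b_N^2\,d\mu.$$
At any point $x$, considering the least $N$ with $x\in E_N'$ shows that $\sum_Nb_N^21_{E_N'}\le4\rho^2$. Integrating proves (6.1). $\square$

This completes the proof of Theorem 1.3.

## 7. Divergence at and below the threshold

Now $P$ has any degree $d\ge2$, with leading coefficient $\lambda$. For a positive integer $Q$, let $\omega(Q)$ be its number of distinct prime factors. Let $\delta(Q)$ be the proportion of residues modulo $Q$ taken by $P(n)-n$.

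### 7.1. The construction

Fix a non-atomic ergodic system, a nondecreasing function $\Psi\ge1$, moduli $Q_j\ge2^j$, and numbers $t_j>0$ for $j\ge1$.

For each $j$, take a Rokhlin tower whose height is a multiple of $Q_j$. Let $\Omega_j$ be the union of the levels whose index is divisible by $Q_j$. Let $\Omega_j'$ be the union of the levels whose index is a value of $P(n)-n$ modulo $Q_j$. Then
$$\mu(\Omega_j)\le1/Q_j,\qquad\mu(\Omega_j')\le\delta(Q_j).$$

Suppose that $x$ lies in level $i$, farther than $\max_{n\in[Q_j]}(n+|P(n)|)$ from both ends of the tower. Choose $n\in[Q_j]$ with $n\equiv-i\pmod{Q_j}$. Then $T^nx\in\Omega_j$ and $T^{P(n)}x\in\Omega_j'$. We choose the tower so that such points $x$ have measure at least $1-2^{-j}$.

Define
$$f=\sup_j\frac{Q_j}{2^j\Psi(Q_j)}1_{\Omega_j},\qquad g=\sup_jt_j1_{\Omega_j'}.$$
Almost every point lies in only finitely many $\Omega_j$, and $\int f\Psi(f)\,d\mu\le\sum_j2^{-j}=1$. By the Borel–Cantelli lemma, for a.e. $x$ and all sufficiently large $j$,
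$$A_{Q_j}(f,g)(x)\ge\frac{t_j}{2^j\Psi(Q_j)}. \tag{7.1}$$

### 7.2. Proof of Theorem 1.2

We claim that
$$\liminf_{Q\to\infty}K(Q)^{c_d}\delta(Q)=0. \tag{7.2}$$

**Case 1: $d=2$.** Let $Q$ be the product of the primes $p\le z$ with $p\nmid2\lambda$. By the Chinese remainder theorem and Mertens' theorem,
$$\delta(Q)=\prod_{p\mid Q}\frac{p+1}{2p}\lesssim2^{-\omega(Q)}\log z.$$
The prime number theorem gives
$$\omega(Q)=\frac z{\log z}+(1+o(1))\frac z{\log^2z},\qquad\frac{\log Q}{\log\log Q}=\frac z{\log z}+O\Big(\frac z{\log^3z}\Big).$$
Therefore $K(Q)\delta(Q)\to0$ as $z\to\infty$.

**Case 2: $d\ge3$.** Let $Q$ be the product of the primes $p\le z$ with $p\equiv1\pmod d$ and $p\nmid\lambda$. By Hermite's criterion, a polynomial of degree $d$ does not permute $\mathbb F_p$ for such $p$. A polynomial of degree $d$ that does not permute $\mathbb F_p$ takes at most $p-(p-1)/d$ values, by Wan's theorem [W]. Hence $\delta(Q)\le e^{-\omega(Q)/(2d)}$. The prime number theorem in progressions gives $\omega(Q)\sim\log Q/\log\log Q$. Since $2<e$, (7.2) follows.

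Now take $\Psi=K^{c_d/q}$ and $t_j=(2^j\delta(Q_j))^{-1/q}$, so that $\int g^q\,d\mu\le1$. The right side of (7.1) is at least
$$4^{-j}\big(K(Q_j)^{c_d}\delta(Q_j)\big)^{-1/q}.$$
By (7.2), we can choose $Q_j$ so that this exceeds $j$. $\square$

### 7.3. Proof of necessity in Theorem 1.1

In part (i), Theorem 1.2 gives divergence for $a=1/q$, and hence for all $a\le1/q$.

In part (ii), suppose that the lower limit is zero. For large $t$, let $Q$ be the largest modulus from Case 1 that does not exceed $t$. Then $\Psi(Q)\le\Psi(t)$ and $\omega(Q)\sim\log t/\log\log t$. We can therefore choose increasing moduli $Q_j\ge2^j$ of this form with
$$t_j:=(\omega(Q_j)/10)^{1/\gamma}\ge j2^j\Psi(Q_j).$$
Since $\delta(Q_j)\le(2/3)^{\omega(Q_j)}$,
$$\int_Xe^{g^\gamma}d\mu\le1+\sum_j\big(\tfrac23e^{1/10}\big)^{\omega(Q_j)}<\infty.$$
By (7.1), the averages are unbounded almost everywhere. $\square$

## Appendix A. Proof of Lemma 6.1

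Let $m=\lfloor(1-\varepsilon/2)\log\log U/\log2\rfloor$, so that $2^m\le(\log U)^{1-\varepsilon/2}$. With $v_p$ the $p$-adic valuation,
$$d_U(h)^m\le\prod_{p\le U}(v_p(h)+1)^m=\sum_{b\mid h}\vartheta(b).$$
Here $\vartheta\ge0$ is multiplicative, with $\vartheta(p^j)=(j+1)^m-j^m$ for $p\le U$ and $\vartheta(p^j)=0$ for $p>U$, $j\ge1$. Hence, for every $R\ge1$,
$$\frac1R\sum_{1\le h\le R}d_U(h)^m\le\sum_b\frac{\vartheta(b)}b\le\prod_{p\le U}\sum_{j\ge0}\frac{(j+1)^m}{p^j}.$$
For $p>2^{m+1}$, the bound $j+1\le2^j$ shows that the local factor is at most $1+2^{m+1}/p$. For $p\le2^{m+1}$, it is at most $\sum_j(j+1)^m2^{-j}\le(Cm)^m$. The product is therefore at most
$$\exp\big(O(2^m(m\log m+\log\log U))\big)=U^{o(1)}.$$
Finally, $K(U)^{m-1}=U^{1-\varepsilon/2+o(1)}$. So the sum in Lemma 6.1 is at most
$$K(U)^{-(1+\varepsilon)(m-1)}\sum_{1\le h\le R}d_U(h)^m\le R\,U^{-(1+\varepsilon)(1-\varepsilon/2)+o(1)}.$$
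Since $(1+\varepsilon)(1-\varepsilon/2)>1$, this is at most $R/U$ for large $U$. $\square$
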